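\documentclass[aps,prd,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\xb}{\bar x}
\newcommand{\Y}{\mathcal Y}
\newcommand{\tPhi}{\tilde\Phi}

\begin{document}

\title{Beyond one loop: QCD corrections to $\Delta r$ and the W mass in models with scalar leptoquarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the two-loop QCD corrections to the non-universal part of $\Delta r$ for the five scalar leptoquarks (LQs). Triangles and boxes are obtained in closed form, for arbitrary complex Yukawa matrices and with exact dependence on the ratio of the top and LQ masses. For a heavy LQ the boxes are multiplied by $1+14\alpha_s/3\pi$. In terms of pole masses, and for LQs between 1 and 5 TeV, boxes grow by 11--14\% and triangles decrease by 2--9\%. The induced shift of $M_W$ can exceed the accuracy expected at FCC-ee. The same computation gives the two-loop correction to the top-enhanced leptonic couplings of the $Z$.
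\end{abstract}

\maketitle

\section{Introduction}

Particles too heavy to be produced can still be detected through their virtual effects. One of the sharpest tests of this kind is the relation between the $W$ mass and the muon lifetime, whose radiative corrections are collected in $\Delta r$ \cite{Sirlin}. The large value of $M_W$ reported by CDF \cite{CDF} has not been confirmed by CMS \cite{CMS}. The observable is nevertheless set to gain importance, since FCC-ee aims at an error of about $0.5$ MeV \cite{FCC}.

Scalar leptoquarks \cite{Dorsner} affect muon decay through flavour-dependent triangles and boxes, which the oblique parameters do not describe. Marzo \cite{Marzo} computed these terms for the five scalar LQs, at one loop and at leading order in the inverse LQ mass $1/M$. They take the forms $T\,\Y^2/M^2$ and $B\,\Y^4/M^2$, where $\Y$ stands for the Yukawa couplings and, for $m_b=0$,
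\begin{equation}\label{marzo}
T=-\frac{3m_t^2}{64\pi^2}\Big(2\ln\frac{M^2}{m_t^2}-1\Big),\qquad
B=\frac{3M_W^2s_W^2}{32\pi^2e^2}=\frac{3}{128\sqrt2\,\pi^2G_F}.
\end{equation}
The one-loop vertices were studied already in \cite{Mizukoshi}. Their full mass dependence and the boxes are found in \cite{Arnan,Crivellin}, and the one-loop matching to the Standard Model effective field theory (SMEFT) in \cite{Gherardi,Dedes}.

Every propagator in these loops is coloured, and a one-loop result cannot specify which top mass or which running Yukawa coupling should be used. At $M=2$ TeV, trading the pole mass for $\overline m_t(M)$ changes the prefactor of $T$ by about 30\%. QCD corrections to virtual LQ effects are known for semileptonic operators \cite{ACG}, for the lepton--photon vertex \cite{DelleRose} and for meson mixing \cite{CFV}. The oblique corrections of coloured scalars are also known at two loops \cite{DjouadiSq}. The recent two-loop running of the SMEFT \cite{Born} brings electroweak observables to next-to-leading-logarithmic (NLL) accuracy \cite{Haisch,Mantani}. It fixes the logarithms of the two-loop triangles at order $1/M^2$. It does not fix their constant term, the correction to the boxes or the higher powers of $m_t/M$. These require a two-loop computation in the LQ theory, which to our knowledge has not been performed.

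We perform it here, and obtain the complete $\mathcal O(\alpha_s)$ correction to the non-universal part of $\Delta r$ with no expansion in $m_t/M$.

\section{Scalar LQ models}

We add one LQ multiplet at a time, in the conventions of \cite{Dorsner}. As in \cite{Marzo}, its components share a mass $M$, and diquark and quartic couplings are neglected. All fermions except the top quark are taken massless. The CKM matrix can then be absorbed in the down-quark fields, and $\Y^{ij}$ couples the up-quark mass eigenstate $i$, or its doublet partner, to the lepton generation $j$.

At the order considered, every Yukawa vertex carries an external lepton. Only left-handed leptons interfere with the Standard Model (SM) amplitude, so we display only their couplings.

\subsubsection*{$SU(2)_{EW}$ singlet}
The field $\tilde S_1\sim(\bar{\bf 3},{\bf 1},4/3)$ has no such coupling. For $S_1\sim(\bar{\bf 3},{\bf 1},1/3)$,
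\begin{equation}\label{LS1}
\mathcal L_{S_1}=\Y^{ij}\big(\bar u_i^CP_Le_j-\bar d_i^CP_L\nu_j\big)S_1+\text{h.c.}
\end{equation}

\subsubsection*{$SU(2)_{EW}$ doublet}
For $R_2\sim({\bf 3},{\bf 2},7/6)$,
\begin{equation}
\mathcal L_{R_2}=-\Y^{ij}\big(\bar u_iP_Le_j\,R_2^{5/3}-\bar u_iP_L\nu_j\,R_2^{2/3}\big)+\text{h.c.}
\end{equation}
The case $\tilde R_2\sim({\bf 3},{\bf 2},1/6)$ follows from $u_i\to d_i$, with both LQ charges lowered by one unit.

\subsubsection*{$SU(2)_{EW}$ triplet}
For $S_3\sim(\bar{\bf 3},{\bf 3},1/3)$,
\begin{equation}\label{LS3}
\mathcal L_{S_3}=-\Y^{ij}\Big[\big(\bar u_i^CP_Le_j+\bar d_i^CP_L\nu_j\big)S_3^{1/3}
+\sqrt2\,\bar d_i^CP_Le_j\,S_3^{4/3}-\sqrt2\,\bar u_i^CP_L\nu_j\,S_3^{-2/3}\Big]+\text{h.c.}
\end{equation}

\subsubsection*{Common form and renormalization}
All these terms read $\Gamma^A_{q\ell}\,\bar\psi_qP_L\ell\,\phi_A$, where $\psi_q$ is a quark or its conjugate and $\phi_A$ is in the same colour representation. Gluons do not see the labels $A,q,\ell$, so one computation covers all the models.

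We use dimensional regularization, $d=4-2\epsilon$, with anticommuting $\gamma_5$. No closed fermion loop occurs. The masses $M$ and $m_t$ are pole masses, and $\Y=\Y(\mu)$ is the $\overline{\rm MS}$ coupling. We define
\begin{equation}
a=\frac{\alpha_sC_F}{4\pi}=\frac{\alpha_s}{3\pi},\qquad x=\frac{m_t^2}{M^2},\qquad \xb=1-x,\qquad \lambda=\ln x,\qquad l_\mu=\ln\frac{\mu^2}{M^2},
\end{equation}
and expand each loop function as $f=f^{(0)}+af^{(1)}$.

\section{$\Delta r$ and the mass of the W at two loops}

A new contribution to muon decay shifts the predicted $W$ mass by
\begin{equation}\label{dMW}
\delta M_W=-\frac{M_W}{2}\,\frac{s_W^2}{c_W^2-s_W^2}\,\Delta r^{NP}\simeq-16.2\ \text{GeV}\times\Delta r^{NP}.
\end{equation}
Through $\mathcal O(\alpha_s)$ the gauge-boson self-energies do not involve $\Y$. The non-universal part of $\Delta r^{NP}$ is therefore $\Delta r^{\rm triangles}+\Delta r^{\rm boxes}$, evaluated at zero external momenta.

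\subsection*{Reduction to three loop functions}

We work in Euclidean space and set $M=1$ inside loop integrals. With $s=k^2$, the LQ propagator is $D=1/(s+1)$. The propagator of a quark of squared mass $x_i=m_i^2$ is
\begin{equation}
G_i(k)=-i\slashed k\,\sigma_i+\tau_i,\qquad \sigma_i=\frac1{s+x_i},\qquad\tau_i=m_i\sigma_i .
\end{equation}
We write $\sigma=1/(s+x)$ for the top, and $\int$ for $\int_0^\infty ds$.

Let $N_c\Lambda_{12}/16\pi^2$ be the lepton vertex induced, for unit Yukawa couplings, by the current $\bar\psi_1\gamma_\mu\psi_2$. We split $\Lambda=\Lambda^{=}+\Lambda^{\times}$, according to whether the quark chirality in the current equals or is opposite to the one in the Yukawa vertex. At one loop, averaging $G_1\gamma_\mu G_2D$ over directions gives
\begin{equation}
\Lambda^{=}_{12}=\frac12\int s^2\sigma_1\sigma_2D,\qquad \Lambda^{\times}_{12}=\int s\,\tau_1\tau_2D .
\end{equation}
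The overall divergence of $\Lambda^=$ is mass independent at any order. It drops out of the functions $f_Z$, $f_\rho$ and $f_W$ defined by
\begin{equation}\label{defs}
\Lambda^\times_{tt}=xf_Z,\qquad
\Lambda^=_{t0}-\tfrac12\Lambda^=_{tt}-\tfrac12\Lambda^=_{00}=-\frac x4f_\rho,\qquad
\Lambda_{t0}-\tfrac12\Lambda_{tt}-\tfrac12\Lambda_{00}=-\frac x4f_W ,
\end{equation}
where the index 0 denotes a massless quark. Since $\Lambda^\times$ needs two massive quarks,
\begin{equation}\label{fW}
f_W=2f_Z+f_\rho .
\end{equation}

No other vertex function is needed. In a lepton self-energy, with any number of gluons, the external momentum can be routed along the quark line. Differentiating in this momentum inserts the vector current, so the correction to the lepton kinetic term is $\Lambda_{qq}$. Routing the momentum along the LQ line inserts the LQ current instead, seagull terms included. The emission of a $W$ from degenerate LQs is therefore also given by $\Lambda_{qq}$.

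The relative change of the $W\ell\nu$ coupling is the vertex minus half of the two kinetic corrections. From (\ref{LS1})--(\ref{LS3}), in units of $N_c|\Y^{3\ell}|^2/16\pi^2$, it equals
\begin{equation}\label{weights}
\begin{aligned}
S_1:&\quad \Lambda_{t0}-\tfrac12\Lambda_{tt}-\tfrac12\Lambda_{00}=-\tfrac x4f_W,\\
R_2:&\quad \Lambda_{tt}-\tfrac12\Lambda_{tt}-\tfrac12\Lambda_{tt}=0,\\
S_3:&\quad (-\Lambda_{t0}+2\Lambda_{tt}+2\Lambda_{00})-\tfrac12(\Lambda_{tt}+2\Lambda_{00})-\tfrac12(2\Lambda_{tt}+\Lambda_{00})=+\tfrac x4f_W .
\end{aligned}
\end{equation}
The analogous sums vanish for the light generations and for $\tilde R_2$.

The boxes are rings of two quark and two LQ lines. Treating $\eta=\Gamma P_L\ell$ as a constant background, the one-loop ring is the quartic term of $N_c\,{\rm Tr}\ln(D^{-1}-\bar\eta G\eta)$. In Minkowski notation it gives
\begin{equation}\label{Lbox}
\mathcal L_{\rm box}=-\frac{N_c}{128\pi^2M^2}\sum_{q,q',A,B}b(x_q,x_{q'})\,J^{q}_{AB}\cdot J^{q'}_{BA},\qquad
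J^{q\,\mu}_{AB}=\sum_{\ell,\ell'}\Gamma^{A*}_{q\ell}\Gamma^B_{q\ell'}\,\bar\ell\gamma^\mu P_L\ell' .
\end{equation}
Gluons preserve this flavour and Dirac structure, and change only the symmetric function $b$.

At one loop $b^{(0)}=\int s^2\sigma_1\sigma_2D^2$, so that $b^{(0)}(0,0)=1$, and
\begin{equation}\label{LO}
f_Z^{(0)}=\int s\sigma^2D=-\frac{\xb+\lambda}{\xb^2},\qquad
f_\rho^{(0)}=x\!\int\sigma^2D=\frac{\xb+x\lambda}{\xb^2}=b^{(0)}(x,0),\qquad
b^{(0)}(x,x)=\frac{1-x^2+2x\lambda}{\xb^3}.
\end{equation}
The vertex functions agree with \cite{Arnan}, and the limit $x\to0$ leads to (\ref{marzo}).

\subsection*{The two-loop diagrams}

A gluon can be added in five ways, all with colour factor $N_cC_F$:
\begin{itemize}
\item[(S)] as an LQ self-energy;
\item[(Q)] as a quark self-energy;
\item[(V)] across a Yukawa vertex;
\item[(QQ)] between the two quark lines;
\item[(SS)] between the two LQ lines, in boxes only.
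\end{itemize}
Closed gluon loops on a seagull vertex are scaleless and vanish.

We combine two classic tools, the Landau gauge \cite{JBW} and four-dimensional angular averaging \cite{Rosner}. Let $k,l$ be the loop momenta, $t=l^2$ and $q=k-l$. The gluon propagator is $P_{\alpha\beta}/q^2$ with $P_{\alpha\beta}=\delta_{\alpha\beta}-q_\alpha q_\beta/q^2$. Its vertices are $-ig_s\gamma_\alpha$ and $-g_s(k+l)_\alpha$, and $P(k+l)=2Pk$. In a convergent integral, $g_s^2C_F\int d^4l/(2\pi)^4$ becomes $a\int t\,dt$ times an angular average. With $s_<=\min(s,t)$ and $s_>=\max(s,t)$, the Gegenbauer expansions of $1/q^2$ and $1/q^4$ give
\begin{equation}\label{ang}
\begin{gathered}
\overline{1/q^2}=\frac1{s_>},\qquad
\overline{k\!\cdot\! l/q^2}=\frac{s_<}{2s_>},\qquad
\overline{[4(k\!\cdot\! l)^2-st]/q^2}=\frac{s_<^2}{s_>},\\
\overline{kPk/q^2}=\frac{3s_<}{4s_>},\qquad
\overline{(k\!\cdot\! l)\,kPk/q^2}=\frac{s_<^2}{2s_>}.
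\end{gathered}
\end{equation}
We abbreviate $L_c=\ln(1+s/c)$ and
\begin{equation}
\langle f,g\rangle_n=\int_0^\infty\!\!ds\int_0^\infty\!\!dt\;s_<^n\,f(s)\,g(t).
\end{equation}

\subsubsection*{Self-energies and Yukawa vertex}

The inverse LQ propagator receives $\Pi(s)=-4g_s^2C_F\int_l D(t)\,kPk/q^2$, where $\int_l$ is the $d$-dimensional loop integral. Only its slope at $s=0$ diverges:
\begin{equation}
\Pi'(0)=-4\,\frac{d-1}{d}\,g_s^2C_F\!\int_l\frac{D(t)}t=-a\Big(\frac3\epsilon+3l_\mu+\frac52\Big),\qquad
\Pi(s)-s\Pi'(0)=-3a\int_0^s\!dt\,\frac{t^2/s-s}{t+1}.
\end{equation}
After minimal subtraction $\Pi=-a[(3l_\mu+4)s-3+3(1-s^2)L_1/s]$. Subtracting $\Pi(-1)$ introduces the pole mass, and class S amounts to
\begin{equation}\label{insS}
\frac{\delta D}{D}=a\,h(s),\qquad h(s)=3l_\mu+4+3\,\frac{1-s}{s}L_1 .
\end{equation}

The $\slashed k$ part of the quark self-energy is proportional to the average of $[2kPk-(d-1)k\cdot l]/q^2$, which vanishes in any dimension. The scalar part is $(d-1)m\,g_s^2C_F\int_l\sigma(t)/q^2$. After on-shell subtraction it replaces $m$ by $m[1-3a(s+x)L_x/s]$. Class Q thus amounts to
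\begin{equation}\label{insQ}
\frac{\delta\sigma}{\sigma}=6a\,\frac xs\,L_x,\qquad\frac{\delta\tau}{\tau}=-3a\,\frac{s-x}{s}\,L_x ,
\end{equation}
and is absent for massless quarks.

The Yukawa vertex is finite in this gauge and equals
\begin{equation}
1+2ig_s^2C_F\!\int_l\frac{\gamma_\alpha(Pk)_\alpha\,G(l)D(t)}{q^2}=1+\frac32a\,w_x(s)\,(s+im\slashed k),\qquad
s^2w_x(s)=\int_0^\infty\!dt\,\frac{s_<^2}{(t+1)(t+x)} .
\end{equation}
Multiplying it into the adjacent quark propagator, each vertex of class V amounts to
\begin{equation}\label{insV}
\frac{\delta\sigma}{\sigma}=\frac32a\,(s-x)\,w_x,\qquad\frac{\delta\tau}{\tau}=3a\,s\,w_x .
\end{equation}
The renormalized insertions grow at most logarithmically. The outer integrals in (\ref{defs}) and in $b$ therefore converge, and can be taken at $d=4$.

\subsubsection*{Gluon exchange}

The QQ and SS boxes have no ultraviolet or infrared divergence, overall or in any subgraph. Four-dimensional Dirac algebra applies and no evanescent operator is needed.

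We normalize numerators so that the one-loop box has numerator $s$. That of SS is $4(k\cdot l)\,kPk$. In QQ the two quark lines carry $\slashed k\gamma_\alpha\slashed l-x_1\gamma_\alpha$ and $\slashed l\gamma_\beta\slashed k-x_2\gamma_\beta$. We decompose
\begin{equation}
\slashed k\gamma_\alpha\slashed l=A_{\alpha\rho}\gamma_\rho+\tilde A_{\alpha\rho}\gamma_\rho\gamma_5,\qquad
A_{\alpha\rho}=k_\alpha l_\rho+l_\alpha k_\rho-k\!\cdot\! l\,\delta_{\alpha\rho},\qquad
\tilde A_{\alpha\rho}=\pm\varepsilon_{\mu\alpha\nu\rho}k_\mu l_\nu .
\end{equation}
The two lines have equal chirality and opposite $\tilde A$. Using ${\rm tr}\,APA=st+2(k\cdot l)^2$ and ${\rm tr}\,\tilde A^TP\tilde A=2st-2(k\cdot l)^2$, the numerator is
\begin{equation}\label{T}
\mathcal T={\rm tr}\big[(A-x_1)P(A-x_2)-\tilde A^TP\tilde A\big]
=4(k\!\cdot\! l)^2-st+(x_1+x_2)(3k\!\cdot\! l-2kPk)+3x_1x_2 .
\end{equation}
By (\ref{ang}), $st\,\overline{\mathcal T/q^2}=s_<^3+3x_1x_2s_<$.

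In the QQ triangle we project on $\gamma_\mu$. For $\Lambda^=$ the same two strings appear, and the numerator is $\mathcal T/2$. For $\Lambda^\times$ the strings are $m(\slashed k\gamma_\alpha+\gamma_\alpha\slashed l)$ and $m(\slashed l\gamma_\beta+\gamma_\beta\slashed k)$. Their tensor parts drop out of the projection, leaving $4x\,kPk$.

This triangle needs one further term, because its inner loop is only conditionally convergent. Subtracting the leading large-$l$ term of the integrand makes it absolutely convergent. The subtracted term averages to zero at $d=4$, but in $d$ dimensions it contributes
\begin{equation}\label{evan}
\frac{(d-1)(d-4)}{d}\,\frac a\epsilon\,\gamma_\mu\;\to\;-\frac32a\,\gamma_\mu .
\end{equation}
We must therefore add $-\frac32a$ times the one-loop result. For massless quarks this cancels the four-dimensional part, $a\int dt\,s_</s_>^2=\frac32a$, as the Ward identity requires.

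\subsubsection*{Sum of the diagrams}

Collecting (\ref{insS})--(\ref{evan}) in the order S, Q, V, QQ, SS, we find
\begin{align}
f_Z^{(1)}={}&\int s\sigma^2Dh-6\int(s-x)\sigma^2DL_x+6\langle\sigma^2D,\sigma D\rangle_2
+\Big[3\langle\sigma^2D,\sigma^2\rangle_2-\tfrac32f_Z^{(0)}\Big],\label{IZ}\\
f_\rho^{(1)}={}&x\!\int\sigma^2Dh-12x\!\int\sigma^2DL_x
+3\Big[\Big\langle\frac{\sigma D}s,\frac Ds\Big\rangle_2-\Big\langle\frac{s-x}s\sigma^2D,\sigma D\Big\rangle_2\Big]
+x\!\int\sigma^2D\,R,\label{Irho}\\
b^{(1)}={}&2\int s^2uDh+6\sum_{i=1,2}x_i\!\int suDL_{x_i}+3\sum_{i=1,2}\big\langle(s-x_i)uD,\sigma_iD\big\rangle_2\nonumber\\
&+\Big[\langle u,u\rangle_3+3x_1x_2\langle u,u\rangle_1\Big]+2\langle\sigma_1D^2,\sigma_2D^2\rangle_3,\label{Ib}
\end{align}
where $u=\sigma_1\sigma_2D$. In the QQ term of $f_\rho$, the three mass assignments in (\ref{defs}) combine into $s_<^3[1/st-\sigma(s)\sigma(t)]^2+3x^2s_<\,\sigma(s)^2\sigma(t)^2$. With $z=s/x$ this gives
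\begin{equation}
R=\int_0^\infty\!\frac{dt\;s_<}{(t+x)^2}\Big[\frac{(s+t+x)^2}{s_>^2}+3\Big]-\frac32
=2+z+2z^2+\Big(4-\frac2z\Big)\ln(1+z)-2z^2(1+z)\ln\Big(1+\frac1z\Big).
\end{equation}

\subsection*{Radial integrals}

Let $\zeta_2=\pi^2/6$ and
\begin{equation}
\Phi={\rm Li}_2(1-x),\qquad \tPhi=-{\rm Li}_2(1-1/x)=\Phi+\tfrac12\lambda^2,\qquad E=\zeta_2-\Phi .
\end{equation}
Partial fractions, integration by parts, and rescaling or inversion of $s$ reduce the single integrals to elementary ones and to
\begin{equation}
\int L_1\Big(\frac1s-\frac1{s+c}\Big)=\zeta_2-{\rm Li}_2(1-c).
\end{equation}
In particular $\int\sigma DL_1=\Phi/\xb$, $\int\sigma DL_x=\tPhi/\xb$, $\int\sigma L_1/s=E/x$ and $\int DL_x/s=\zeta_2+\tPhi$.

For the double integrals define $N=\ln[(s+1)/(s+x)]$ and $N_0=\ln(1+1/s)$. The inner integrations we need are
\begin{equation}
\begin{gathered}
s^2w_x=s+\frac{x^2L_x-L_1+s^2N}{\xb},\qquad
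\int_0^\infty\!\frac{dt\,s_<^2}{(t+x)^2}=2(s-xL_x),\\
\int_0^\infty\!\frac{dt\,s_<^2}{t(t+1)^2}=L_1-s+s^2N_0,\qquad
\int_0^\infty\!\frac{dt\,s_<^3}{t(t+1)^2}=2s-s^2-2L_1+s^3N_0 ,
\end{gathered}
\end{equation}
together with $\langle u,u\rangle_3=2\int u(s)\int_0^sdt\,t^3u(t)$.

When no factor $1/s$ is present it is shorter to use $\langle f,g\rangle_n=n\int s^{n-1}\hat f\hat g$, where $\hat f(s)=\int_s^\infty f$. For $f=\sigma D$, $\sigma^2D$ and $\sigma D^2$ one has $\xb\hat f=N$, $\sigma-N/\xb$ and $N/\xb-D$. Integration by parts then gives
\begin{equation}
\begin{gathered}
\int ND=\Phi,\qquad\int N\sigma=\tPhi,\qquad\int N\doteq\xb+x\lambda,\qquad\int sN\doteq-\tfrac14(1-x^2)-\tfrac12x^2\lambda,\\
\int N^2=2(\Phi-x\tPhi),\qquad\int sN^2\doteq\tfrac32\xb^2+x\xb\lambda+x^2\tPhi-\Phi,\\
\int s^2N^2\doteq-\tfrac76\xb^2(1+x)-x\xb\big(\tfrac23+x\big)\lambda+\tfrac23(\Phi-x^3\tPhi).
\end{gathered}
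\end{equation}
The sign $\doteq$ omits powers and logarithms of a common upper cutoff, which cancel within each diagram.

We list the outcome class by class. For $f_Z^{(1)}$,
\begin{equation}
\begin{aligned}
{\rm S}&=(3l_\mu+4)f_Z^{(0)}-\frac{3(1+x)\lambda+6\Phi}{\xb^2},\\
{\rm V}&=-\frac6\xb+\frac{12\Phi}{\xb^2}-\frac{6x\lambda^2}{\xb^3},\\
{\rm Q+QQ}&=\frac92f_Z^{(0)}+\frac6\xb-\frac{6\tPhi}{\xb^2}.
\end{aligned}
\end{equation}
For $f_\rho^{(1)}$,
\begin{equation}
\begin{aligned}
{\rm S}&=(3l_\mu+4)f_\rho^{(0)}+\frac{3E}x+\frac{3(1+x)\lambda+6x\Phi}{\xb^2},\\
{\rm V}&=\frac{6(1-\lambda+\zeta_2)}{\xb}-\frac{6E}{x\xb}-\frac{6(1+x)\Phi}{\xb^2}+\frac{3x(1+x)\lambda^2}{\xb^3},\\
{\rm Q+QQ}&=3f_\rho^{(0)}+\frac{2(\lambda-1)}x+\frac{3\lambda-6-2(2-x)\zeta_2}{\xb}+\frac{2E}{x^2\xb}+\frac{2x(4-x)\tPhi}{\xb^2}.
\end{aligned}
\end{equation}
For $b^{(1)}(x,x)$,
\begin{equation}\label{classtt}
\begin{aligned}
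{\rm S}&=(6l_\mu+8)b^{(0)}-\frac{12}{\xb^2}+\frac{6x(1+x)\lambda+6(1+3x)\Phi}{\xb^3},\\
{\rm Q}&=-\frac{12x}{\xb^2}+\frac{12x[\lambda+(1+x)\tPhi]}{\xb^3},\\
{\rm V}&=\frac{6(1+3x)}{\xb^2}-\frac{12x(3+x)(\Phi-x\tPhi)}{\xb^4},\\
{\rm QQ}&=\frac{10x-2}{\xb^2}+\frac{4x\lambda-12x^2\tPhi}{\xb^3}+\frac{(2+6x^2)\Phi-8x^3\tPhi}{\xb^4},\\
{\rm SS}&=\frac{14-4x}{\xb^2}+\frac{8x\lambda-12\Phi}{\xb^3}+\frac{4(\Phi-x^3\tPhi)}{\xb^4}.
\end{aligned}
\end{equation}
For $b^{(1)}(x,0)$,
\begin{equation}
\begin{aligned}
{\rm S}&=(6l_\mu+8)b^{(0)}-\frac{12}\xb+\frac{6(1+x)\Phi}{\xb^2},\\
{\rm Q}&=\frac{6x(\lambda+\tPhi)}{\xb^2},\\
{\rm V}&=3b^{(0)}-3+3(2+x)\zeta_2+\frac{3(2+x\lambda-\Phi-x^2\tPhi)}{\xb}+\frac{3(x^2\tPhi-\Phi)}{\xb^2}-\frac{12x(\Phi-x\tPhi)}{\xb^3},\\
{\rm QQ}&=-\frac{2\lambda}\xb-\frac{2(1+x)\zeta_2}x+\frac{2(\Phi-x^3\tPhi)}{x\xb^2},\\
{\rm SS}&=4b^{(0)}+2-2(2+x)\zeta_2+\frac8\xb+\frac{2(x^2\lambda-2\Phi-x^3\tPhi)}{\xb^2}.
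\end{aligned}
\end{equation}

\subsection*{The two-loop functions}

Adding the classes we reach our main result. The vertex functions are
\begin{align}
f_Z^{(1)}&=\Big[3l_\mu+\frac{17}2+3\,\frac{1+x}{1-x}\,\lambda\Big]f_Z^{(0)},\label{fZ1}\\
f_\rho^{(1)}&=(3l_\mu+7)f_\rho^{(0)}+\frac{6x\lambda(\xb+\lambda)}{\xb^3}+\frac{x\lambda^2}{\xb}+\frac{2(\lambda-1)}x+\frac{2-x+2x^2}{x^2}\,E-4\zeta_2,\label{frho1}
\end{align}
with $f_W=2f_Z+f_\rho$. The box functions are
\begin{align}
b^{(1)}(0,0)={}&6l_\mu+14,\label{b00}\\
b^{(1)}(x,0)={}&(6l_\mu+15)\,b^{(0)}(x,0)+\frac{1+x}{\xb}-\frac{(2-11x+x^2)\lambda}{\xb^2}\nonumber\\
&+\frac{x(6+4x+3x^2-x^3)\lambda^2}{2\xb^3}+x(\Phi+\zeta_2)-\frac{2E}x,\label{bx0}\\
b^{(1)}(x,x)={}&(6l_\mu+8)\,b^{(0)}(x,x)+\frac{6(1+2x)}{\xb^2}+\frac{6x(5+x)\lambda}{\xb^3}+\frac{6x(1+2x)\lambda^2}{\xb^4}.\label{bxx}
\end{align}
The poles at $x=1$ are only apparent. The dependence on $l_\mu$ cancels the running of the couplings, $d\ln|\Y|^2/d\ln\mu^2=-3a$.

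The expansion for a heavy LQ follows from $E=\sum_{n\ge1}x^n(1/n^2-\lambda/n)$. With $\mu=M$ and $L=\ln(M^2/m_t^2)$,
\begin{equation}\label{heavy}
\begin{aligned}
f_W&\simeq2L-1-a\Big(6L^2-23L+\frac{21}2+\frac{2\pi^2}3\Big),\\
b(x,0)&\simeq1+14a+x\Big[1-L+a\Big(3L^2-23L+\frac{33}2+\frac{\pi^2}3\Big)\Big],\\
b(x,x)&\simeq1+14a+x\big[3-2L+a(6L^2-46L+48)\big].
\end{aligned}
\end{equation}

\subsection*{Checks}

\subsubsection*{Gauge independence}
At $x=0$ the five entries of (\ref{classtt}) are $6l_\mu-4+6\zeta_2$, $0$, $6$, $2\zeta_2-2$ and $14-8\zeta_2$. The same diagrams in Feynman gauge give $4l_\mu+4\zeta_2$, $-2l_\mu-2$, $4l_\mu+10-4\zeta_2$, $4\zeta_2-2$ and $8-4\zeta_2$. Both sets add up to (\ref{b00}).

\subsubsection*{The $\rho$ parameter}
At first order in $x$, loop momenta of order $M$ contribute to $\Lambda^=_{12}$ and to $b$ in proportion to $x_1+x_2$. They cancel in $f_\rho$ and in $b(x,x)-2b(x,0)+b(0,0)$. What remains is the combination of quark-current correlators that defines $\Delta\rho$, multiplied by one or two semileptonic Wilson coefficients.

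Both factors are known. QCD multiplies the Wilson coefficient by $C_V=1+a(3l_\mu+\frac{17}2)$ \cite{ACG}, and $\Delta\rho$ by $1-a(2+\frac{2\pi^2}3)$ for a pole top mass \cite{DV}. As $x\to0$, our formulas give
\begin{equation}
f_\rho\to1+a\Big(3l_\mu+\frac{13}2-\frac{2\pi^2}3\Big),\qquad
\frac{b(x,x)-2b(x,0)+b(0,0)}x\to1+a\Big(6l_\mu+15-\frac{2\pi^2}3\Big),
\end{equation}
which are the two expected products.

\subsubsection*{Large logarithms}
Below $M$, the triangle is $C_V$ times a quark-current correlator at zero momentum. By the Ward identity this correlator is renormalized like the scalar one, whose anomalous dimension carries the factor $1+5a$ (Eq.~(16) of \cite{Chetyrkin}). Its one-loop $\overline{\rm MS}$ value at a scale $\nu$ contributes $2\ln(\nu^2/m_t^2)+1$ to $f_W$, which leaves $-2$ for the matching at $M$. At leading power and $\mu=M$, the renormalization group thus requires
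\begin{equation}\label{RG}
m_t^2f_W\simeq C_V\Big\{2\int_{m_t^2}^{M^2}\frac{d\nu^2}{\nu^2}\,\overline m_t^2(\nu)\,[1+5a(\nu)]-2\,\overline m_t^2(M)+\overline m_t^2(m_t)\,(1+c\,a)\Big\},
\end{equation}
with $c$ undetermined. Inserting $\overline m_t^2(\nu)=m_t^2[1-8a-6a\ln(\nu^2/m_t^2)]$ reproduces the terms $-6L^2+23L$ of (\ref{heavy}).

These logarithms are the part of $f_W^{(1)}$ that an NLL analysis determines. Our computation also fixes
\begin{equation}
c=-10-\frac{2\pi^2}3 ,
\end{equation}
so that (\ref{RG}) can be used to combine the resummation with the full two-loop term.

\subsection*{$\Delta r^{NP}$ and LQ models}

The triangles follow from (\ref{weights}), summed over the electron and muon vertices. The boxes follow from comparing (\ref{Lbox}) with $-2\sqrt2G_F(\bar\nu_\mu\gamma^\alpha P_L\mu)(\bar e\gamma_\alpha P_L\nu_e)$. Including the Fierz-related ordering,
\begin{equation}
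\Delta r^{\rm boxes}=\frac B{M^2}\,{\rm Re}\!\!\sum_{q,q',A,A'}\!\!b(x_q,x_{q'})\,\Gamma^{A'}_{q\mu}\Gamma^A_{q'\nu_e}
\big(\Gamma^{A*}_{q\nu_\mu}\Gamma^{A'*}_{q'e}+\Gamma^{A*}_{qe}\Gamma^{A'*}_{q'\nu_\mu}\big),
\end{equation}
with $B$ as in (\ref{marzo}). Writing $x_{u_i}=x\,\delta_{i3}$, all models are described by
\begin{equation}
\begin{gathered}
X_T=f_W\,\big(|\Y^{31}|^2+|\Y^{32}|^2\big),\qquad
X_{ud}=\sum_{i,j}b(x_{u_i},0)\,{\rm Re}\big(\Y^{i1*}\Y^{i2}\Y^{j2*}\Y^{j1}\big),\\
X_{uu}=\sum_{i,j}b(x_{u_i},x_{u_j})\,|\Y^{i1}|^2|\Y^{j2}|^2,\qquad
X_{dd}=b(0,0)\sum_{i,j}|\Y^{i1}|^2|\Y^{j2}|^2 .
\end{gathered}
\end{equation}

\subsubsection*{$SU(2)_{EW}$ singlet}
The field $\tilde S_1$ does not contribute, while
\begin{equation}\label{rS1}
\Delta r_{S_1}=-\frac{3m_t^2}{64\pi^2M^2}\,X_T+\frac{B}{M^2}\,X_{ud}.
\end{equation}

\subsubsection*{$SU(2)_{EW}$ doublet}
The triangles cancel to all orders in $\alpha_s$ by (\ref{weights}), and
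\begin{equation}
\Delta r_{R_2}=\frac B{M^2}\,X_{uu},\qquad\Delta r_{\tilde R_2}=\frac B{M^2}\,X_{dd}.
\end{equation}

\subsubsection*{$SU(2)_{EW}$ triplet}
The triangle is opposite to that of the singlet, again to all orders in $\alpha_s$, and
\begin{equation}\label{rS3}
\Delta r_{S_3}=\frac{3m_t^2}{64\pi^2M^2}\,X_T+\frac B{M^2}\,\big(X_{ud}+2X_{uu}+2X_{dd}\big).
\end{equation}
For real couplings, $a=0$ and $x\to0$, Eqs.~(\ref{rS1})--(\ref{rS3}) reduce to the formulas of \cite{Marzo}.

\section{Results}

Table~\ref{tab} gives the values of the closed formulas for three LQ masses. The boxes increase by an amount that is nearly independent of the quark flavours. This correction is larger than the $\pm6a\ln4\simeq\pm7\%$ that one would estimate by varying $\mu$ by a factor of two in the one-loop result.

The triangles decrease. The positive correction to LQ exchange competes with the running of the top mass. The two nearly compensate at 1 TeV, and the second prevails for heavier LQs.

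\begin{table}[h]
\begin{tabular}{cc|ccccc}
\hline
$M$ [TeV]&$\alpha_s(M)$&$f_W$&$f_Z$&$b(0,0)$&$b(x,0)$&$b(x,x)$\\
\hline
1&0.089&6.33 ($-1.9\%$)&2.70 ($-2.5\%$)&1 ($+13.2\%$)&0.920 ($+13.6\%$)&0.865 ($+14.0\%$)\\
2&0.083&8.91 ($-5.0\%$)&3.97 ($-5.7\%$)&1 ($+12.3\%$)&0.970 ($+12.6\%$)&0.948 ($+12.8\%$)\\
5&0.076&12.49 ($-8.7\%$)&5.75 ($-9.5\%$)&1 ($+11.3\%$)&0.993 ($+11.4\%$)&0.987 ($+11.4\%$)\\
\hline
\end{tabular}
\caption{One-loop functions and, in brackets, their relative two-loop corrections, for $\mu=M$ and $m_t=172.5$ GeV.}
\label{tab}
\end{table}

Through (\ref{dMW}), the shift of the $W$ mass is
\begin{equation}
\delta M_W\simeq\big(2.29\,\kappa\,X_T-2.34\,X_{\rm box}\big)\Big(\frac{1\ {\rm TeV}}M\Big)^2\ {\rm MeV}.
\end{equation}
Here $\kappa=+1,0,-1$ for $S_1$, the doublets and $S_3$, and $X_{\rm box}$ is the coefficient of $B/M^2$ in (\ref{rS1})--(\ref{rS3}).

As an illustration we take the texture of \cite{Marzo}, with $\Y^{31}=\Y^{32}=2$ as the only couplings, and $M=2$ TeV:
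\begin{equation}
\begin{array}{l|cccc}
\delta M_W\ [{\rm MeV}]&S_1&R_2&\tilde R_2&S_3\\ \hline
\text{one loop}&+31.8&-8.9&-9.3&-86.3\\
\text{two-loop QCD}&-3.2&-1.1&-1.2&-3.7
\end{array}
\end{equation}
In each model the new term exceeds the projected FCC-ee error. For $S_1$, the only LQ that raises $M_W$ here, the two corrections add up and remove a tenth of the effect. This point only measures the size of the correction. Simultaneous electron and muon couplings to the top are severely bounded by $\mu\to e\gamma$ \cite{Crivellin,Khasianevich}, and we do not claim that it is viable.

The same functions enter the observables that accompany $M_W$ in a fit. Eq.~(\ref{Lbox}) holds for any four left-handed leptons, and so also covers the boxes in leptonic $\tau$ decays. For the $Z$, the routing argument cancels everything except $\Lambda^\times$, weighted by the difference of the two chiral couplings of the top. A left-handed lepton with top coupling $\Gamma_{t\ell}$ thus has its $Z$ coupling $g_L^\ell=I_3-Qs_W^2$ shifted, at zero momentum transfer, by
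\begin{equation}
\delta g_L^\ell=\frac{3|\Gamma_{t\ell}|^2}{32\pi^2}\,\frac{x(x-1-\ln x)}{(1-x)^2}
\Big[1+\frac{\alpha_s}{3\pi}\Big(3l_\mu+\frac{17}2+3\,\frac{1+x}{1-x}\ln x\Big)\Big].
\end{equation}
On the $Z$ pole one must add the terms of order $M_Z^2/M^2$, known at one loop \cite{Arnan}.

We have not computed the two-loop terms in which the gluon is replaced by electroweak, top-Yukawa, quartic or further LQ Yukawa interactions. They form separate gauge-invariant sets. The last is governed by $|\Y|^2/16\pi^2$, and can be as important as the QCD correction when $|\Y|\gtrsim1$.

\section{Conclusions}

We have extended the non-universal contributions of the five scalar LQs to $\Delta r$ from one loop to two loops in QCD. The result is contained in Eqs.~(\ref{fZ1})--(\ref{bxx}) and (\ref{rS1})--(\ref{rS3}), and is exact in $m_t/M$. Its heavy-LQ limit agrees with the known corrections to semileptonic LQ exchange, to the $\rho$ parameter and to the running of the quark-current correlator. It removes the $\mathcal O(\alpha_s)$ ambiguity in the top mass and in the Yukawa couplings. For LQs between 1 and 5 TeV it enhances the boxes by 11--14\% and reduces the triangles by 2--9\%, which matters at FCC-ee accuracy once the one-loop shift of $M_W$ reaches about ten MeV.

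\end{document}
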